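\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Var}{Var}

\title{\textbf{Minimax contraction rates in every ambient dimension for Gaussian process priors with subspace projection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
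We study regression and density estimation on the unit ball of $\R^d$ when the unknown function depends on $k$ linear forms through a link of smoothness $\beta$. Odin, Bachoc and Lagnoux showed that a Gaussian process prior with subspace projection contracts at nearly the rate $n^{-\beta/(2\beta+k)}$ if, roughly, $d\lesssim n^{k/(2\beta+k)}$ and $k\lesssim\sqrt{\log n}$. For a modified adaptive prior, we remove the first restriction and weaken the second to $k=o(\log n)$, which is necessary for consistency in regression. Lower bounds show that the resulting rates are minimax up to logarithmic factors. In particular, the ambient dimension costs nothing when $k\ge 2\max(\beta,1)$, although the original prior cannot go beyond the original growth rate. We also show that their conjecture on recovering the intrinsic dimension is false in random design regression, and becomes true when the dimension is penalized strongly enough.
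\end{abstract}

\section{Introduction}

Let $f^*$ be a regression function or a log-density on the unit ball $\U_d$ of $\R^d$. Suppose that $f^*(x)=g(U^*x)$, where the $k$ rows of $U^*$ are orthonormal and $g$ has H\"older smoothness $\beta$. For fixed $d$, such a function can be estimated from $n$ observations at the $k$-dimensional rate $n^{-\beta/(2\beta+k)}$. A rescaled Gaussian process composed with a uniformly distributed projection \cite{TZG} attains this rate up to logarithms, without knowledge of $\beta$ or $k$ \cite{VZ09,Tok}. The question is what remains of this result when $d$ and $k$ grow with $n$.

Odin, Bachoc and Lagnoux \cite[Theorem 3.1]{OBL}, using dimension-explicit estimates from \cite{CR}, showed that the rate persists if $k\lesssim\sqrt{\log n}$ and, up to lower order factors, $d\lesssim n^{k/(2\beta+k)}$. By analogy with sliced inverse regression, they argued that no faster growth of $d$ should be expected. The same threshold arises from the model selection bound of Baraud and Birg\'e \cite[Corollary 2]{BB}, which has a term linear in $d$. Steffen's PAC-Bayes bound \cite{Ste} replaces $d$ by the number of nonzero entries of $U^*$. Without sparsity, none of these results gives consistency when $d\ge n$.

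The aim of this article is to find the rate for all $d$ and to attain it with a posterior distribution. Put $\gamma=\beta\wedge1$. Up to logarithmic factors, the answers for regression and for density estimation are
\begin{align}
r_n^{\rm reg}&=n^{-\frac{\beta}{2\beta+k}}+\min\Big\{\sqrt{d/n},\ n^{-\frac{\gamma}{2\gamma+2}}\Big\},\label{eq:rreg}\\
r_n^{\rm den}&=\min\Big\{(n\,d^{k/2})^{-\frac{\beta}{2\beta+k}}+\sqrt{d/n},\ d^{-\gamma/2}\Big\}.\label{eq:rden}
\end{align}
The regression rate is taken over the least favourable design. The density rate is for fixed $k$, and we attain it as long as it is at least $n^{-1/2}$. Thus the growth rate of \cite{OBL} is optimal for regression exactly when $k<2(\beta\vee1)$. For larger $k$ there is no constraint on $d$ at all.

The paper is organized as follows. Section \ref{sec:pb} describes the models. Section \ref{sec:main} introduces the prior and states the contraction result (Theorem \ref{thm:main}) and the matching lower bounds (Theorem \ref{thm:lower}). It also shows that the prior of \cite{OBL} has to be changed (Theorem \ref{thm:haar}). Section \ref{sec:sub} treats the conjecture of \cite{OBL} that the posterior recovers the central subspace exactly. It fails for their prior (Theorem \ref{thm:counter}) and holds with a penalty (Theorem \ref{thm:pen}). The proofs are in Section \ref{sec:app}, which ends with the auxiliary lemmas.

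Several of our tools have a history. Covering numbers that do not depend on $d$ are known for norm-bounded linear maps \cite{Zha} and for their compositions with Lipschitz functions \cite{MS}. This is the mechanism behind the last term of \eqref{eq:rreg}. Our version uses a greedy argument of perceptron type \cite{Nov} and sample compression \cite{LW}. Complexity weights are as in \cite{BBM}, the contraction argument follows the scheme of \cite{GGV}, and lower bounds for posteriors use the prior mass comparison of \cite{Cas}. Recent lower bounds for multi-index models concern other questions, such as pointwise loss in fixed dimension \cite{Ser} and subspace recovery under a spherical design \cite{LM}. We are not aware of earlier matching bounds such as \eqref{eq:rreg} and \eqref{eq:rden} over the whole range of $d$, or of a posterior attaining them.

\section{Problem formulation}\label{sec:pb}

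\subsection{Notation and definitions}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a matrix or multilinear form, and $\lambda$ for the uniform probability on $\U_d$. For a subspace $V\subset\R^d$, $P_V$ is the orthogonal projection on $V$, and $\V_b(V)$ is the set of $b\times d$ matrices with orthonormal rows in $V$. Throughout, $L=\lceil\log n\rceil$.

Write $\beta=\ell+r$ with $\ell$ an integer and $0<r\le1$. The ball $\mathcal H_k(\beta,K)$ consists of the functions $g:\U_k\to\R$ such that
\[
\|\nabla^jg(t)\|\le K\quad(0\le j\le \ell),\qquad \|\nabla^\ell g(t)-\nabla^\ell g(t')\|\le K|t-t'|^r .
\]
Its elements satisfy $|g(t)-g(t')|\le K|t-t'|^\gamma$, and it is stable under composition with $k\times k$ matrices of norm at most one. The H\"older ball of radius $K_n$ in \cite{OBL}, where $k$ is denoted by $d^*$, is contained in $\mathcal H_k(\beta,k^{\ell/2}K_n)$. We set
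\[
\mathcal F_{d,k}(\beta,K)=\{x\mapsto g(Ux):\ g\in\mathcal H_k(\beta,K),\ U\in\V_k(\R^d)\}.
\]

\subsection{Bayesian framework for density estimation and regression}

We consider the three settings of \cite{OBL}, each with its loss $\varrho(f,f^*)$. The data are denoted by $Z$.

\paragraph{Density estimation.} The observations $X_1,\dots,X_n$ are i.i.d.\ with $\lambda$-density $p_{f^*}$, where $p_f=e^f/\int e^fd\lambda$. The loss is the Hellinger distance $\|\sqrt{p_f}-\sqrt{p_{f^*}}\|_{L^2(\lambda)}$.

\paragraph{Regression with fixed design.} We observe $Y_i=f^*(x_i)+\xi_i$, where $x_1,\dots,x_n\in\U_d$ are arbitrary and the $\xi_i$ are i.i.d.\ $\mathcal N(0,\sigma^2)$ with known $\sigma>0$. The loss is $\|f-f^*\|_n$, where $\|f\|_n^2=n^{-1}\sum_if(x_i)^2$.

\paragraph{Regression with random design.} The covariates $X_i$ are i.i.d.\ from an unknown law $G$ on $\U_d$, independent of the noise. The loss is $\|f^Q-f^{*Q}\|_G$, the $L^2(G)$ distance between the truncations $f^Q=(f\vee-Q)\wedge Q$ at a fixed level $Q\ge1$.

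\medskip
The posterior \emph{contracts at rate} $\eps_n$ if $\E\,\Pi(\varrho(f,f^*)>M\eps_n\mid Z)\to0$ for some constant $M$.

\section{Main result for the functional parameter}\label{sec:main}

The quantities $d$, $k$, $K$, $f^*$ and the design may all depend on $n$, whereas $\beta$ and $\sigma$ are fixed.

\begin{assumption}[Structure of the true parameter]\label{ass:f}
We have $f^*\in\mathcal F_{d,k}(\beta,K)$ with $1\le k\le d$ and $K\ge1$.
\end{assumption}

\begin{assumption}[Growth of the intrinsic dimension]\label{ass:k}
We have $k=o(\log n)$.
\end{assumption}

\subsection{Prior specification}

Let $W$ be the centred Gaussian process on $\R^b$ with covariance $e^{-|t-t'|^2}$.

We call \emph{Haar prior} the prior of \cite{OBL}. It draws a dimension $\Gamma\le d\wedge L$. Given $\Gamma=b$, it draws independently $W$, a uniform $U\in\V_b(\R^d)$ and a scale $A$, and sets $f(x)=W(A\,Ux)$. The density $\pi_b$ of $A$ satisfies, for fixed positive constants,
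\begin{equation}\label{eq:hyper}
c_1e^{-c_2a^b(\log a)^{b+1}}\le\pi_b(a)\le c_3e^{-c_4a^b(\log a)^{b+1}},\qquad a\ge a_0.
\end{equation}
In \cite{OBL} it is also assumed that $\Prob(\Gamma=k)\ge1/n$.

Our \emph{anchored prior} draws the projection inside a subspace spanned by a few \emph{anchors} $z_1,\dots,z_n$. In regression, the anchors are the covariates, on which the posterior is conditioned in any case. In density estimation, $z_i$ is the canonical vector $e_i$ for $i\le d$ and is $0$ otherwise. A \emph{model} is a tuple $\mu=(b,I,s,R)$ with
\[
1\le b\le d\wedge L,\qquad I\subset\{1,\dots,n\},\qquad s\in\{1,2,\dots\},\qquad R\in\{1,2^{-1},\dots,2^{-L}\}.
\]
Its subspace, scale and complexity are
\[
V_\mu=\Span(e_1,\dots,e_b,\ z_i:i\in I),\qquad a_s=\frac{s\sqrt L}2,\qquad J(\mu)=D(b,s)+b|I|,
\]
where $D(b,s)=(1000\,sL/b)^b$. We draw $\mu$ among the models with $J(\mu)\le n$, with probability proportional to $e^{-2LJ(\mu)}$. We then draw $U$ uniformly on $\V_b(V_\mu)$, independently of $W$, and set
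\[
f(x)=W\big(a_s\pr(Ux/R)\big),\qquad \pr(t)=\frac{t}{1\vee|t|}.
\]
When $V_\mu=\R^d$ and $R=1$, this is the process of \cite{OBL}. The radius $R$ allows the prior to concentrate on the region where $Ux$ typically lies. The prior does not depend on $\beta$, $k$, $K$ or $G$.

\subsection{Posterior consistency}

For $0<R\le1$, define
\[
\nu(R)=\Big(\frac{RL}{k}\Big)^{\frac{\beta k}{2\beta+k}}\Big(\frac Ln\Big)^{\frac{\beta}{2\beta+k}},\qquad
\rho=1\wedge4\sqrt{\frac{K+L}{d}},\qquad \bar\rho=\rho\vee n^{-\frac1{2\beta+2}}.
\]
Our rates are
\begin{align*}
\eps_n&=K\nu(1)+\min\Big\{\sqrt{kdL/n},\ K(k^2L/n)^{\frac{\gamma}{2\gamma+2}}\Big\}&&\text{in regression},\\
\eps_n&=\min\Big\{K\nu(\bar\rho)+\sqrt{kdL/n},\ K\rho^\gamma+L/\sqrt n\Big\}&&\text{in density estimation}.
\end{align*}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:f} and \ref{ass:k} hold and that $\eps_n\to0$. In each of the three settings, for every sequence of ambient dimensions and every design, the posterior of the anchored prior contracts at rate $\eps_n$. The constant $M$ depends only on $\beta$, $\sigma$ and $Q$.
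\end{theorem}

If $K$ is bounded, then $\eps_n\to0$ follows from Assumption \ref{ass:k}, whatever $d$ is. To compare with \cite{OBL}, put $\kappa=\beta(k+1)/(2\beta+k)$ and note that $\nu(1)\le L^\kappa n^{-\beta/(2\beta+k)}$. Under the growth condition of that paper, both rates above are at most a constant times its rate $C_\beta^{\,k}K_n^2(\log n)^\kappa n^{-\beta/(2\beta+k)}$. In the nonparametric term, the factor $C_\beta^{\,k}K_n^2$ is replaced by $k^{\ell/2}K_n$.

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Let $n\ge1$ and $1\le k\le d$.
\begin{enumerate}
\item[(i)] There are a fixed design, and a law $G$ with a density bounded away from zero, for each of which
\[
\inf_{\hat f}\ \sup_{f^*\in\mathcal F_{d,k}(\beta,1)}\Prob\big(\varrho(\hat f,f^*)\ge c\,r_n^{\rm reg}\big)\ge\tfrac17 ,
\]
where $c>0$ depends only on $\beta$ and $\sigma$.
\item[(ii)] In density estimation, the same bound holds with $r_n^{\rm den}$ and a constant $c>0$ depending only on $\beta$ and $k$.
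\end{enumerate}
\end{theorem}

A posterior that contracts at a given rate yields an estimator with that rate \cite[Theorem 2.5]{GGV}, so these bounds apply to all priors. Take $K=1$. In regression, $\eps_n\le L^{C}r_n^{\rm reg}$ with $C=C(\beta)$, uniformly in $d$ and $k\le L$. Moreover, $r_n^{\rm reg}\to0$ only if $k=o(\log n)$, so Assumption \ref{ass:k} cannot be weakened. For fixed $k$, the inequality $\gamma/(2\gamma+2)\ge\beta/(2\beta+k)$ is equivalent to $k\ge2(\beta\vee1)$, which gives the dichotomy announced in the introduction. If $k>2(\beta\vee1)$, the minimax rate is exactly $n^{-\beta/(2\beta+k)}$ for all $d$, with no logarithm (Remark \ref{rem:nolog}).

In density estimation with fixed $k$, we have $\eps_n\le L^C(r_n^{\rm den}+n^{-1/2})$. Indeed, the floor in $\bar\rho$ acts only when $d\ge n^{1/(\beta+1)}$, and then $\nu(\bar\rho)\le L^C\sqrt{d/n}$. The term $n^{-1/2}$ matters only for $d>n^{1/\gamma}$, where the whole class has Hellinger diameter $O(n^{-1/2})$. The factor $d^{k/2}$ in \eqref{eq:rden} reflects the concentration of $U^*X$ at scale $d^{-1/2}$. Because of it, the rate $n^{-\beta/(2\beta+k)}$ is not minimax for densities when $d$ is a small power of $n$.

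The next result shows that the growth condition of \cite{OBL} is sharp for the Haar prior, even when it is not sharp for the statistical problem.

\begin{theorem}\label{thm:haar}
Fix $k$, $\beta$ and $\theta>0$, and let $d\ge n^{k/(2\beta+k)+\theta}$. Consider a Haar prior with $\Prob(\Gamma=k)\ge1/n$. There are $\theta'>0$, functions $f^*\in\mathcal F_{d,k}(\beta,1)$ and design densities bounded away from zero such that
\[
\E\,\Pi\big(\|f^Q-f^*\|_G\le n^{-\frac\beta{2\beta+k}+\theta'}\,\big|\,Z\big)\to0 .
\]
\end{theorem}

We do not claim that the powers of $L$ in Theorem \ref{thm:main} are optimal, and we do not address the computation of the posterior.

\section{Subspace recovery}\label{sec:sub}

We return to the setting of \cite[Section 4]{OBL}. The prior is the Haar prior, and $d$, $k$, $f^*$ and $G$ are fixed. We consider density estimation, and random design regression with a design density bounded away from zero and $Q\ge\|f^*\|_\infty$. Let $\mathcal S$ be the row space of $U^*$.

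\begin{assumption}\label{ass:min}
There is no nonzero vector of $\mathcal S$ along which $f^*$ is constant.
\end{assumption}

Under a quantitative form of this assumption, \cite[Theorem 4.1]{OBL} shows that the posterior subspace nearly contains $\mathcal S$. The authors conjecture that it converges to $\mathcal S$, so that $\Pi(\Gamma=k\mid Z)\to1$, possibly after penalizing large dimensions. For variable selection, the analogous statement is proved in \cite{JT} under a Gaussian design and a lower bound on the roughness of $f^*$. We first show that a penalty is needed.

\begin{theorem}\label{thm:counter}
Let $d\ge2$, $k=1$, $\beta>1/2$ and $\theta>0$. There are a function $f^*\in\mathcal F_{d,1}(\beta,K)$ for some $K$, a H\"older continuous design density with values in $[1/2,3/2]$ relative to $\lambda$, and sample sizes $n_j\to\infty$ with the following property. For every Haar prior with
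\[
\Prob(\Gamma=2)\ge\exp\big(-n^{\frac1{2\beta+1}-\theta}\big),
\]
we have $\Pi(\Gamma=1\mid Z)\to0$ in probability along $(n_j)$.
\end{theorem}

This covers the uniform prior on $\Gamma$. The link in the example is the identity on $[1/2,1]$, so it also satisfies the detectability condition \cite[Assumption 4.1]{OBL}. The idea is that $f^*$ has a component that oscillates too fast to be fitted. Under $G$, this component is correlated with a smooth function of an irrelevant coordinate, which the larger model can use.

\begin{theorem}\label{thm:pen}
Suppose that Assumptions \ref{ass:f} and \ref{ass:min} hold. Let $\Prob(\Gamma=b)\propto e^{-b\zeta_n}$ for $1\le b\le d$, where $n^{k/(2\beta+k)+\theta}\le\zeta_n=o(n)$ for some $\theta>0$. Then, in density estimation and in random design regression, there is a constant $C$ such that
\[
\Pi\Big(\Gamma=k\ \text{ and }\ \|U^{\top}U-P_{\mathcal S}\|\le n^{-\frac\beta{2\beta+k}}L^{C}\,\Big|\,Z\Big)\to1\quad\text{in probability.}
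\]
\end{theorem}

The choice $\zeta_n=n/\log n$ works for all $\beta$ and $k$, and no lower bound on roughness is required. The statement is pointwise in $f^*$. For $k=1$ and $\beta>1/2$, the two theorems identify $1/(2\beta+1)$ as the critical exponent of the penalty in regression. We leave open whether a penalty is needed in density estimation, or for very smooth design densities.

\section{Appendix}\label{sec:app}

Throughout, $n$ is large, except in Section \ref{sec:lower}. We write $\Lambda(f)$ for the likelihood ratio of $f$ to $f^*$, and $W^s(t)=W(a_st)$ for $t\in\U_b$.

\subsection{Proof of Theorem \ref{thm:main}}

Here the constants depend only on $\beta$ and $\sigma$. Let $\Pi_\mu$ be the law of $f$ given $\mu$. The posterior is unchanged if we use the unnormalized prior $\Pi=\sum_\mu e^{-2LJ(\mu)}\Pi_\mu$. Since $b\mapsto D(b,s)$ increases on $[1,L]$, we have $D(b,s)\ge1000sL$. Hence
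\begin{equation}\label{eq:kraft}
\sum_\mu e^{-LJ(\mu)}\le L(L+1)(1+e^{-L})^n\sum_{s\ge1}e^{-1000sL^2}\le1 .
\end{equation}
Let $t=C_0n\eps_n^2$ with $C_0$ large. We shall see that $t\ge L$, and $t=o(n)$ by assumption. For fixed design and for density estimation, we construct sets $B$ and $\B$ such that
\begin{gather}
\Pi(B)\ge e^{-t},\qquad \E\,\Lambda(f)^{-1}\le e^t\ \text{ for } f\in B,\label{eq:mass}\\
\Pi(\B^c)\le e^{-5t},\label{eq:sieve}\\
\B\text{ is covered by $e^{78t}$ uniform balls of radius }1/n.\label{eq:ent}
\end{gather}
By Lemma \ref{lem:lik}(a), $\int\Lambda\,d\Pi\ge e^{-3t}$ with probability $1-O(1/n)$, and $\B^c$ has expected posterior mass $O(1/n)$. By Lemma \ref{lem:lik}(b), with probability $1-O(1/n)$, $\Lambda(f)\le e^{-4t}$ for all $f\in\B$ with $n\varrho(f,f^*)^2>Ct$. Therefore
\begin{equation}\label{eq:concl}
\E\,\Pi\big(f\notin\B\ \text{ or }\ n\varrho(f,f^*)^2>Ct\,\big|\,Z\big)=O(1/n),
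\end{equation}
uniformly in the design. This proves the theorem in these two settings. Random design is treated in Section \ref{sec:rd}.

\subsubsection{Prior mass condition \eqref{eq:mass}}

For $n^{-1/(2\beta+2)}\le R\le1$, let $s=\lfloor R\,\nu(R)^{-1/\beta}/1000\rfloor$. Assumption \ref{ass:k} gives $(L/k)^k=n^{o(1)}$, and therefore
\[
R\,\nu(R)^{-1/\beta}=\Big(R^{2\beta}\,\frac nL\,\Big(\frac kL\Big)^k\Big)^{\frac1{2\beta+k}}\longrightarrow\infty .
\]
So $s\to\infty$ and $(R/s)^\beta\le C\nu(R)$. The definition of $\nu$ also gives $L^2\le LD(k,s)\le n\nu(R)^2\le n$. By Lemma \ref{lem:approx}, for every $g_0\in\mathcal H_k(\beta,K)$,
\begin{equation}\label{eq:ball}
\Prob\big(\|W^s-g_0(R\,\cdot)\|_\infty\le CK\nu(R)\big)\ge\exp\big(-CK^2n\nu(R)^2\big).
\end{equation}
If $b=k$ and $U_0\in\V_k(V_\mu)$, then Lemma \ref{lem:frames} and the bound $k^2\le D(k,s)$ give
\begin{equation}\label{eq:frame}
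\Prob\big(\|U-U_0\|\le n^{-1/\gamma}\,\big|\,\mu\big)\ge\exp\big(-CLk(k+|I|)\big)\ge\exp\big(-CLJ(\mu)\big).
\end{equation}

\paragraph{Regression.} Apply Lemma \ref{lem:greedy} with $\delta=0$ if the minimum in $\eps_n$ is attained by its first term, and with $\delta=(k^2L/n)^{1/(2\gamma+2)}$ otherwise. In both cases $K\delta^\gamma\le\eps_n$ and $Lk|I|\le n\eps_n^2$. The model $\mu=(k,I,s,1)$ thus has $LJ(\mu)\le2n\eps_n^2$. Let $U_0$ and $g_0$ be given by the lemma, and let $B$ be the set of functions obtained on the events in \eqref{eq:ball} and \eqref{eq:frame}. Then $\Pi(B)\ge e^{-Cn\eps_n^2}$, and every $f\in B$ satisfies
\[
|f(x_i)-f^*(x_i)|\le\|W^s-g_0\|_\infty+K\|U-U_0\|^\gamma+K\delta^\gamma\le C\eps_n .
\]
We conclude with the identity $\E\,\Lambda(f)^{-1}=\exp(n\|f-f^*\|_n^2/\sigma^2)$.

\paragraph{Density estimation.} Let $E=\{x:|U^*x|\le\rho\}$ and let $P^*$ be the law of $X_1$. If $\rho=1$, then $E=\U_d$. Otherwise, Lemma \ref{lem:frames} gives $\lambda(E^c)\le2^{k/2}e^{-4K-4L}\le e^{-4K-1}/n$. Suppose that, for some constant $m$, the function $\Delta=f^*-f-m$ satisfies
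\begin{equation}\label{eq:Delta}
|\Delta|\le\eta\le1\ \text{ on }E,\qquad|\Delta|\le2K+1\ \text{ on }\U_d .
\end{equation}
Since $p_{f^*}\le e^{2K}$, we have $P^*e^{\pm\Delta}\le1\pm P^*(\Delta\mathbf 1_E)+\eta^2+1/n$. Hence
\begin{equation}\label{eq:chi}
\E\,\Lambda(f)^{-1}=\big(P^*e^{\Delta}\cdot P^*e^{-\Delta}\big)^n\le\exp(2n\eta^2+2).
\end{equation}
It remains to obtain \eqref{eq:Delta} with $\eta=C\eps_n$ on a set of mass at least $e^{-Cn\eps_n^2}$.

If the minimum in $\eps_n$ is attained by its first term, then $d\le n$. Take $\mu=(k,\{1,\dots,d\},s,R)$, where $R$ is the smallest admissible radius that is at least $\bar\rho$. Then $V_\mu=\R^d$, $\nu(R)\le2^\beta\nu(\bar\rho)$ and $LJ(\mu)\le Cn\eps_n^2$. Use \eqref{eq:ball} and \eqref{eq:frame} with $g_0=g$ and $U_0=U^*$. The map $y\mapsto R\pr(y/R)$ is $1$-Lipschitz and fixes $U^*x$ for $x\in E$. So \eqref{eq:Delta} holds with $m=0$.

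Otherwise, take $\mu=(1,\emptyset,1,1)$ and the event $\|W^1\|_\infty\le1/n$. By Lemma \ref{lem:sieve}, its mass is at least $e^{-CL^2}$. On this event, \eqref{eq:Delta} holds with $m=g(0)$ and $\eta=K\rho^\gamma+1/n$.

\subsubsection{Sieve and entropy conditions \eqref{eq:sieve} and \eqref{eq:ent}}

With $\mathcal W(b,s)$ as in Lemma \ref{lem:sieve}, set
\[
\B_\mu=\big\{x\mapsto w(\pr(Ux/R)):\ w\in\mathcal W(b,s),\ U\in\V_b(V_\mu)\big\},\qquad \B=\bigcup_{\mu:\,LJ(\mu)\le6t}\B_\mu .
\]
By \eqref{eq:kraft}, $\Pi(\B^c)\le e^{-6t}+e^{-n^2/4}\le e^{-5t}$, and the union has at most $e^{6t}$ terms.

Since $R\ge1/n$, moving $U$ by $n^{-6}$ moves $\pr(Ux/R)$ by at most $n^{-5}$, and hence moves the function by at most $n^{-2}$. By Lemmas \ref{lem:sieve} and \ref{lem:frames}, $\B_\mu$ is covered by
\[
e^{5LD(b,s)}(3n^6)^{b(b+|I|)}\le e^{12LJ(\mu)}
\]
balls of radius $1/n$. Summing over $\mu$ gives \eqref{eq:ent}.

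\subsubsection{Regression with random design}\label{sec:rd}

The bound \eqref{eq:concl} holds conditionally on the covariates, with the loss $\|\cdot\|_n$. It remains to change the norm.

Let $|I|\le n/2$, and let $\phi$ be a function that depends on the data only through $(X_i)_{i\in I}$. Put $F=(\phi^Q-f^{*Q})^2/(4Q^2)\in[0,1]$. Then $\int e^{-F}dG\le\exp(-\frac12\int F\,dG)$. Condition on $(X_i)_{i\in I}$ and apply Markov's inequality to $\exp(-\sum_{i\notin I}F(X_i))$. With probability at least $1-e^{-u}$,
\begin{equation}\label{eq:transfer}
\|\phi^Q-f^{*Q}\|_G^2\le4\|\phi-f^*\|_n^2+16Q^2u/n .
\end{equation}
The centres of the balls covering $\B_\mu$ can be chosen to depend only on $(X_i)_{i\in I}$, and $|I|\le6t\le n/2$. Take $u=79t$ and a union bound over all centres. With probability at least $1-e^{-t}$,
\[
\|f^Q-f^{*Q}\|_G^2\le C\big(\|f-f^*\|_n^2+Q^2t/n\big)\qquad\text{for all }f\in\B .
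\]
Together with \eqref{eq:concl}, this completes the proof. \qed

\begin{remark}\label{rem:nolog}
Fix $K$ and $k>2(\beta\vee1)$, and put $\eta=n^{-\beta/(2\beta+k)}$. The ball $\mathcal H_k(\beta,K)$ contains a uniform $\eta$-net of log-cardinality $O(\eta^{-k/\beta})$ \cite{KT}. Replace $W^s$ by a uniform draw from this net. Take $b=k$ and $R=1$, and draw $I$ uniformly among the sets of size at most $k\eta^{-2/\gamma}$. In regression, Lemma \ref{lem:greedy} with $\delta=\eta^{1/\gamma}$ and Lemma \ref{lem:frames} give \eqref{eq:mass}--\eqref{eq:ent}, where $\B$ is the whole support and
\[
t=C(\eta^{-k/\beta}+L\eta^{-2/\gamma})=O(n\eta^2).
\]
The proof above then shows that this non-adaptive posterior contracts at rate $\eta$ for all $d$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We use Assouad's method \cite[Section 2.7]{Tsy}. Let $(f_\omega)$ be indexed by $\omega\in\{-1,1\}^N$, and let $P_\omega$ be the law of the data under $f_\omega$. Write $H$ for the Hamming distance and $\omega^j$ for $\omega$ with its $j$th sign changed. Suppose that, for all $\omega$ and $\omega'$,
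\begin{equation}\label{eq:ass}
\sum_{j}\mathrm{KL}(P_\omega,P_{\omega^j})\le\frac N2,\qquad \varrho(f_\omega,f_{\omega'})^2\ge c\,\eta^2\,\frac{H(\omega,\omega')}N .
\end{equation}
By the inequalities of Pinsker and Jensen, the average total variation between neighbours is at most $1/2$. So any estimator $\hat\omega$ of a uniform $\omega$ has $\E H(\hat\omega,\omega)\ge N/4$, and hence $\Prob(H(\hat\omega,\omega)\ge N/8)\ge1/7$. Choosing $f_{\hat\omega}$ closest to $\hat f$ gives the claimed bound with a multiple of $\eta$ as the rate.

We use two families, with a small constant $c_0>0$.

\emph{Bumps.} Let $\Phi(y)=\phi(|y|^2)$ be smooth and supported in $\{|y|<1/2\}$, with $0\le\Phi\le1=\Phi(0)$. The operator norms of its derivatives are bounded independently of $k$. For $h\le1$ and $h$-separated points $t_1,\dots,t_N\in\U_k$, set
\[
f_\omega(x)=\eta\sum_j\omega_j\Phi\Big(\frac{(x_1,\dots,x_k)-t_j}h\Big),\qquad\eta=c_0h^\beta .
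\]

\emph{Directions.} For $N\le d$ and $\eta\le N^{-\gamma/2}/2$, set $f_\omega(x)=\eta\,\psi(\sum_{j\le N}\omega_jx_j)$. Here $\psi=\sin$ if $\beta\le1$, and $\psi$ is the identity if $\beta>1$. This is a function of the unit linear form $\sum_j\omega_jx_j/\sqrt N$.

Both families lie in $\mathcal F_{d,k}(\beta,1)$. Both satisfy, for every $x\in\U_d$,
\begin{equation}\label{eq:sum}
\sum_j(f_\omega-f_{\omega^j})^2(x)\le4\eta^2 .
\end{equation}

\paragraph{Regression.} By \eqref{eq:sum}, the first condition in \eqref{eq:ass} holds for any design if $\eta^2\le\sigma^2N/(4n)$. Let $y_j=(t_j,0)$ for bumps and $y_j=e_j$ for directions. Then $f_\omega(y_j)$ has sign $\omega_j$ and modulus at least $\eta\sin1$. For $N\le n$, the second condition therefore holds for a design that repeats each $y_j$ at least $\lfloor n/N\rfloor$ times. It also holds when $G$ gives mass $1/2$ to $\lambda$ and spreads mass $1/(2N)$ over a small neighbourhood of each $y_j$.

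For bumps, take $h=n^{-1/(2\beta+k)}$ and $N=\lceil h^{-k}\rceil$; such points exist by a volume comparison. For directions, take $N=d\wedge\lfloor n^{1/(1+\gamma)}\rfloor$ and $\eta=c_0\sqrt{N/n}$. These choices give the two terms of \eqref{eq:rreg}, and we keep the larger one.

\paragraph{Density estimation.} If $|f|,|f'|\le1$, then $p_f$ and $p_{f'}$ take values in $[e^{-2},e^2]$. Their squared Hellinger distance and their Kullback--Leibler divergence are then both within absolute constant factors of $\Var_\lambda(f-f')$. By \eqref{eq:sum}, the first condition in \eqref{eq:ass} holds when $n\eta^2/N$ is small enough.

For directions, take $N=d$ and $\eta=c_0\min(\sqrt{d/n},d^{-\gamma/2})$. Let $X\sim\lambda$ and $T=\langle\omega,X\rangle$. Then $\E T^2=d/(d+2)\ge1/3$ and $\E T^4\le3\E T^2$. Since $t\psi(t)\ge t^2-t^4/6$, the number $m=\E[T\psi(T)]$ is at least $1/6$. Rotation invariance gives $\E[f_\omega(X)X]=\eta m\,\omega/d$. As $X$ is centred with covariance at most $\mathrm{Id}/d$, the Cauchy--Schwarz inequality yields
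\[
\Var_\lambda(f_\omega-f_{\omega'})\ge d\,\big|\E[(f_\omega-f_{\omega'})(X)X]\big|^2\ge\frac{\eta^2H(\omega,\omega')}{9d}.
\]
If $d^\beta>n$, then $(nd^{k/2})^{-\beta/(2\beta+k)}\le n^{-1/2}$, and this already proves (ii).

If $d^\beta\le n$, we also use bumps, with $h=(nd^{k/2})^{-1/(2\beta+k)}\le d^{-1/2}$. Take a maximal $h$-separated set in the ball of radius $d^{-1/2}/4$, so that $N\ge(4h\sqrt d)^{-k}$. Then $n\eta^2\le4^kc_0^2N$. The density of $(X_1,\dots,X_k)$ is proportional to $(1-|t|^2)^{(d-k)/2}$, and it is at least $c_kd^{k/2}$ on the ball of radius $\frac34d^{-1/2}$. Since $\Phi$ is not constant on $\{|y|<1/2\}$,
\[
\Var_\lambda(f_\omega-f_{\omega'})\ge c\,\eta^2h^kd^{k/2}H(\omega,\omega')\ge c'\eta^2H(\omega,\omega')/N .
\]
This gives the remaining term of \eqref{eq:rden}. \qed

\subsection{Proof of Theorem \ref{thm:haar}}

For a small $\vartheta>0$, put $h=n^{-1/(2\beta+k)+\vartheta}$, $\eta=c_0h^\beta$ and $T=n^{1+\vartheta}h^{2\beta}$. Let
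\[
f^*(x)=\eta\sum_{j\le k}\cos(x_j/h),
\]
which belongs to $\mathcal F_{d,k}(\beta,1)$ for small $c_0$. Let $\mathcal C$ be the cube $[-1/(2\sqrt k),1/(2\sqrt k)]^k$, let $G_0$ be uniform on $\mathcal C\times\frac12\U_{d-k}$, and let $G=(\lambda+G_0)/2$. Write $\mathcal C'=\frac12\mathcal C\times\frac12\U_{d-k}$.

By \eqref{eq:hyper} and Lemma \ref{lem:sieve} with $s\in[1,2]$, $\Pi(\|f\|_\infty\le1/n)\ge\exp(-L^C)$. So Lemma \ref{lem:lik}(a) applies with $t=Cn\eta^2=o(T)$. It therefore suffices to show that, for small constants $c,c'>0$,
\begin{equation}\label{eq:goal}
\Pi\big(\|f^Q-f^*\|_{G_0}\le c'\eta\big)\le e^{-cT}.
\end{equation}
The theorem then holds for any $\theta'<\beta\vartheta$.

\paragraph{Case $\Gamma<k$.} The function $f$ is constant along a unit vector $w\in\Span(e_1,\dots,e_k)$. Choose $j$ with $|w_j|\ge k^{-1/2}$ and put $v=\pi hw/w_j$. Then $f^*(x+v)-f^*(x)$ is $-2\eta\cos(x_j/h)$ plus a function of the other coordinates. Its $L^2(G_0)$ norm over $\mathcal C'$ is thus at least a constant times $\eta$. This norm is also at most $2\|f^Q-f^*\|_{G_0}$, so the event in \eqref{eq:goal} is impossible for small $c'$.

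\paragraph{Case $\Gamma\ge k$.} By \eqref{eq:hyper} and Lemma \ref{lem:frames}, outside a set of probability $2e^{-T}$ we have $A\le T^{1/k}$ and $|Ue_1|^2\le8T/d$. For small $\vartheta$, these bounds imply $hA|Ue_1|\le n^{-\theta/4}$. Fix such a pair $(A,U)$, and let $\Delta^q$ be the $q$th finite difference with step $\pi he_1$. The variable $\Delta^qf(x)$ is centred Gaussian, with standard deviation at most $C_qn^{-q\theta/4}$. This is at most $n^{-2}$ for a large fixed $q$. Hence the set
\[
\{x\in\mathcal C':|\Delta^qf(x)|\ge\eta/2\}
\]
has expected $G_0$-measure at most $e^{-n^2}$.

On the other hand, $\Delta^qf^*(x)=(-2)^q\eta\cos(x_1/h)$. On the event in \eqref{eq:goal}, we have $|f-f^*|\le\eta/4$ outside a set of $G_0$-measure $16c'^2$. So the displayed set contains $\{x\in\mathcal C':|\cos(x_1/h)|\ge1/2\}$, up to measure $16(q+1)c'^2$. For small $c'$, its measure is then bounded below by a positive constant. Markov's inequality gives \eqref{eq:goal}. \qed

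\subsection{Proofs of Theorems \ref{thm:counter} and \ref{thm:pen}}

Here the constants may depend on all the fixed quantities. Let $\Pi^b$ be the Haar prior given $\Gamma=b$, and put
\[
m_b=\int\Lambda\,d\Pi^b,\qquad t_n=n\nu(1)^2L^k,\qquad\epsilon=\sqrt{t_n/n}.
\]
By Lemma \ref{lem:haar} and \eqref{eq:chi}, the prior $\Pi^k$ satisfies \eqref{eq:mass}--\eqref{eq:ent} with $t=t_n$, for every design. Apply Lemma \ref{lem:lik} as before, and \eqref{eq:transfer} with $I=\emptyset$. We obtain the following three facts:
\begin{equation}\label{eq:facts}
\begin{gathered}
\Prob(m_k\ge e^{-3t_n})\to1,\qquad \E\,\Pi^k(\varrho(f,f^*)>C\epsilon\mid Z)\to0,\\
\text{sets of $\Pi^k$-mass at most $e^{-5t_n}$ have vanishing mass under }\Pi^k(\,\cdot\mid Z).
\end{gathered}
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:counter}}

\paragraph{Construction.} Let $\delta>0$ be small, let $N_1$ be large, and let $N_{j+1}\ge e^{N_j}$. Set $\eta_j=N_j^{-\beta-\delta}$ and $\tau_j=N_j^{-\delta}$. Take a smooth function $\chi_0$ supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Take a smooth nonzero function $\chi\ge0$ supported in $\frac14\U_d$, and put $\Psi=\partial_2^2\chi$. Define
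\[
f^*(x)=x_1+\sum_j\eta_j\chi_0(x_1)\cos(N_jx_1),\qquad
\frac{dG}{d\lambda}(x)=1+\sum_j\tau_j\cos(N_jx_1)\Psi(x).
\]
The first series converges in the $\beta$-H\"older norm, and the second in the $(\delta/2)$-H\"older norm. Since $\Psi$ is orthogonal to all functions of $x_1$, the second formula defines a probability density. Its values lie in $[1/2,3/2]$ for large $N_1$.

Fix a large $j$, drop it from the notation, and let $n=\lfloor N^{(2\beta+1)(1-2\delta)}\rfloor$. Then
\begin{equation}\label{eq:scales}
t_n\le N^{1-\delta},\qquad n\eta^2\tau^2\asymp N^{1-(4\beta+6)\delta}.
\end{equation}
Let $f_0$ and $G_0$ be the two series truncated before index $j$. Their $C^p$ norms are $O((\log N)^p)$, and the terms after index $j$ are $O(e^{-\delta N})$ uniformly. Fix an integer $p>(4\beta+4)/\delta$. We claim that, if $\|\phi\|_{C^p}\le N^{1+(1-\delta)p}$, then
\begin{equation}\label{eq:res}
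\int\phi\,(f^*-f_0)\,dG=\frac{\eta\tau}2\int\phi\,\Psi\,d\lambda+O(n^{-2}).
\end{equation}
Indeed, up to exponentially small terms, the left side equals
\[
\eta\int\phi\,\Big(\chi_0G_0\cos(Nx_1)+\frac\tau2\Psi\cos(2Nx_1)+\frac\tau2\Psi\Big)d\lambda .
\]
In the two oscillating terms, write $x=(x_1,\sqrt{1-x_1^2}\,y)$ with $y\in\U_{d-1}$. This change of variables is smooth for $|x_1|\le1/2$. Integrating by parts $p$ times in $x_1$ bounds both terms by $CN^{1-\delta p}(\log N)^p=O(n^{-2})$.

\paragraph{Upper bound on $m_1$.} Under $\Pi^1$ we have $f(x)=W(A\langle u,x\rangle)$. Take $Q=\|f^*\|_\infty+1$, which is allowed because the posterior does not depend on $Q$. Let $\mathcal G$ be the set on which
\[
A\le t_n,\qquad\max_{i\le p}\sup_{|t|\le N}|W^{(i)}(t)|\le\sqrt N,\qquad\|f^Q-f^*\|_G\le C\epsilon .
\]
The first condition fails with prior probability at most $e^{-6t_n}$, by \eqref{eq:hyper}. The second fails with prior probability at most $e^{-cN}$, by Gaussian concentration on each unit interval. So \eqref{eq:facts} gives $m_1\le2\int_{\mathcal G}\Lambda\,d\Pi^1$ with probability tending to one.

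On $\mathcal G$, the function $\phi=f-f_0$ satisfies the hypothesis of \eqref{eq:res}. Also $|f-f^*|\le C\sqrt N|f^Q-f^*|$ pointwise, so $\|\phi\|_G\le C\sqrt N\epsilon$. Lemma \ref{lem:ident} gives $|u_2|\le C\epsilon$. Since $\partial_2^2f=u_2^2\,\partial_u^2f$, integration by parts yields
\[
\Big|\int\phi\,\Psi\,d\lambda\Big|=\Big|\int f\,\partial_2^2\chi\,d\lambda\Big|=u_2^2\,\Big|\int f\,\partial_u^2\chi\,d\lambda\Big|\le C\sqrt N\epsilon^2 .
\]
Because $\beta>1/2$, we have $\|\phi\,(f^*-f_0)\|_\infty\le C\sqrt N\eta\to0$. Using $e^y\le1+y+y^2$ for $|y|\le1$, and then \eqref{eq:res}, we get
\[
\log\E\frac{\Lambda(f)}{\Lambda(f_0)}=n\log\int e^{\phi(f^*-f_0)/\sigma^2}dG\le Cn\epsilon^2\big(\sqrt N\eta+N\eta^2\big)+1\le CN^\alpha,
\]
where $\alpha=\max(3/2-\beta,1/2)<1$. The set $\mathcal G$ does not depend on the data. By Fubini's theorem and Markov's inequality, $m_1\le\Lambda(f_0)\exp(CN^\alpha)$ with probability tending to one.

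\paragraph{Lower bound on $m_2$.} Let $c_*=\int x_2^2\Psi\,d\lambda=2\int\chi\,d\lambda>0$, and put $f_1=f_0+\frac12c_*\eta\tau x_2^2$. By \eqref{eq:res},
\[
\E\log\frac{\Lambda(f_1)}{\Lambda(f_0)}=\frac n{\sigma^2}\Big(\int(f_1-f_0)(f^*-f_0)\,dG-\frac12\|f_1-f_0\|_G^2\Big)\ge\frac{c_*^2\,n\eta^2\tau^2}{8\sigma^2}-o(1).
\]
The variance of this log-ratio is $O(n\eta^2\tau^2)$. So it exceeds $c\,n\eta^2\tau^2$ with probability tending to one.

For every fixed $\beta'>1$, the function $f_1$ belongs to $\mathcal F_{d,2}(\beta',K')$ with $K'=C(\log N)^{\beta'+1}$. Apply Lemma \ref{lem:approx} with smoothness $\beta'$ and $s\in[n^{1/\beta'},2n^{1/\beta'}]$. Together with \eqref{eq:hyper} and Lemma \ref{lem:frames}, it gives, for large $\beta'$,
\[
\Pi^2(\|f-f_1\|_\infty\le CK'/n)\ge\exp(-n^{3/\beta'})\ge\exp(-\sqrt N).
\]
On this ball, $|\log\Lambda(f)-\log\Lambda(f_1)|\le CK'$ as soon as $\sum_i|\xi_i|\le2\sigma n$. For small $\delta$, it follows that $m_2\ge\Lambda(f_0)\exp(c\,n\eta^2\tau^2)$ with probability tending to one.

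\paragraph{Conclusion.} With probability tending to one,
\[
\Pi(\Gamma=1\mid Z)\le\frac{m_1}{\Prob(\Gamma=2)\,m_2}\le\exp\big(CN^\alpha+n^{\frac1{2\beta+1}-\theta}-c\,n\eta^2\tau^2\big).
\]
By \eqref{eq:scales}, the right side tends to zero if $\delta$ is small enough in terms of $\beta$ and $\theta$. \qed

\subsubsection{Proof of Theorem \ref{thm:pen}}

All bounds below hold with probability tending to one. For $b>k$, Markov's inequality gives $m_b\le n$. By \eqref{eq:facts}, $\Pi(\Gamma=b\mid Z)\le n\exp(3t_n-\zeta_n)\to0$.

For $b<k$, the kernel of $U$ contains a unit vector of $\mathcal S$. By Lemma \ref{lem:ident}, $\varrho(f,f^*)\ge c$ on the support of $\Pi^b$. Take the sieve of Lemma \ref{lem:haar} with $t=n$; its entropy is $o(n)$. In regression, \eqref{eq:transfer} shows that $\|f-f^*\|_n\ge c/4$ for all such $f$ in the sieve. Lemma \ref{lem:lik}(b) on the sieve and Markov's inequality on its complement give $m_b\le e^{-c'n}$. Hence $\Pi(\Gamma=b\mid Z)\le\exp(k\zeta_n+3t_n-c'n)\to0$.

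Finally, for $b=k$, Lemma \ref{lem:ident} gives
\[
\|U^\top U-P_{\mathcal S}\|=\sup_{v\in\ker U,\,|v|\le1}|P_{\mathcal S}v|\le C\varrho(f,f^*),
\]
and we conclude by \eqref{eq:facts}. \qed

\subsection{Lemmas}

\subsubsection{Likelihood ratios}

\begin{lemma}\label{lem:lik}
Consider density estimation or fixed design regression. Let $t\ge\log n$, and let $\Pi$ have total mass at most one.
\begin{enumerate}
\item[(a)] Under \eqref{eq:mass}, $\int\Lambda\,d\Pi\ge e^{-3t}$ with probability at least $1-1/n$. Moreover, any set of $\Pi$-mass at most $e^{-5t}$ has expected posterior mass at most $2/n$.
\item[(b)] Suppose that $\B$ is covered by $e^t$ uniform balls of radius $1/n$. With probability at least $1-2/n$, we have $\log\Lambda(f)\le Ct-cn\varrho(f,f^*)^2$ for all $f\in\B$. The constants depend only on $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Jensen's inequality gives
\[
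\E\Big(\int_B\Lambda\,d\Pi\Big)^{-1}\le\Pi(B)^{-2}\int_B\E\Lambda^{-1}d\Pi\le e^{2t}.
\]
The first claim follows from Markov's inequality, and the second from $\E\Lambda(f)=1$.

(b) We have $\E\Lambda(\phi)^{1/2}\le\exp(-c_0n\varrho(\phi,f^*)^2)$, with $c_0=1/2$ for densities and $c_0=1/(8\sigma^2)$ in regression. So, with probability at least $1-e^{-t}$, all centres $\phi$ satisfy $\log\Lambda(\phi)\le4t-2c_0n\varrho(\phi,f^*)^2$. Let $\|f-\phi\|_\infty\le1/n$, so that $\varrho(f,\phi)\le2/n$. The difference $\log\Lambda(f)-\log\Lambda(\phi)$ is at most $2$ for densities. In regression it is at most $\sigma^{-2}(n^{-1}\sum_i|\xi_i|+\varrho(\phi,f^*))$, and $\sum_i|\xi_i|\le2\sigma n$ with probability at least $1-1/n$. The claim follows.
\end{proof}

\subsubsection{The Gaussian process in growing dimension}

In the next two lemmas, $1\le b\le L$, the scale $s\ge1$ is real, and $D=D(b,s)\le n$. The first holds for $n$ larger than an absolute constant.

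\begin{lemma}\label{lem:sieve}
We have $\Prob(\|W^s\|_\infty\le1/n)\ge e^{-3LD}$. Moreover, there is a set $\mathcal W(b,s)$ such that:
\begin{enumerate}
\item[(i)] $\Prob(W^s\notin\mathcal W(b,s))\le e^{-n^2/4}$;
\item[(ii)] it is a union of at most $e^{5LD}$ sets of uniform diameter at most $n^{-2}$;
\item[(iii)] its elements satisfy $|w(t)-w(t')|\le n^{-2}$ whenever $|t-t'|\le n^{-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $a_s\U_b$ by at most $(3s)^b$ balls of radius $\sqrt L/2$. For a multi-index $\alpha$, let $\varphi_\alpha(v)=e^{-|v|^2}(2^{|\alpha|}/\alpha!)^{1/2}v^\alpha$. Then $\sum_\alpha\varphi_\alpha(v)\varphi_\alpha(v')=e^{-|v-v'|^2}$. Around each centre $y$ we can therefore expand
\[
W(y+v)=\sum_\alpha\zeta_{y,\alpha}\varphi_\alpha(v).
\]
The $\zeta_{y,\alpha}$ are jointly Gaussian, and each is standard normal. Call the pair $(y,\alpha)$ \emph{low} if $|\alpha|\le100L$, and \emph{high} otherwise. The number of low pairs is at most
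\[
(3s)^b\binom{100L+b}{b}\le(303\,e\,sL/b)^b\le D .
\]

There are at most $2^{j+b}$ multi-indices of length $j$. For $|v|^2\le L$ and $j>100L$, the Cauchy--Schwarz inequality gives
\[
\sum_{|\alpha|=j}|\varphi_\alpha(v)|\le2^{(j+b)/2}\Big(\frac{(2L)^j}{j!}\Big)^{1/2}\le2^{b/2}\Big(\frac{4eL}j\Big)^{j/2}\le e^{-j}.
\]
Let $\Omega$ be the event that $|\zeta_{y,\alpha}|\le e^{|\alpha|/2}$ for all high pairs. The probabilities that these constraints fail sum to at most $e^{-n^2}$. On $\Omega$, the high part of each expansion is at most $n^{-40}$ for $|v|^2\le L$. If the low coefficients are bounded by $m$, then the low part is bounded by $m\sqrt n$ and is $m\sqrt{2n}$-Lipschitz. This follows from $\sum_\alpha\varphi_\alpha(v)^2=1$ and $\sum_\alpha(\varphi_\alpha(v)-\varphi_\alpha(v'))^2\le2|v-v'|^2$.

Let $\mathcal W(b,s)$ be the set of paths for which $\Omega$ holds and all low coefficients are bounded by $n$. A union bound gives (i). Cutting $[-n,n]$ into intervals of length $n^{-3}$ for each low coefficient gives (ii). For (iii), note that $a_s\le n$, so $a_st$ and $a_st'$ lie within $\sqrt L$ of a common centre and within $n^{-4}$ of each other.

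Finally, $\|W^s\|_\infty\le1/n$ if $\Omega$ holds and all low coefficients are bounded by $n^{-2}$. \v Sid\'ak's inequality \cite{Sid} states that, for centred jointly Gaussian variables, $\Prob(\bigcap_i\{|\zeta_i|\le u_i\})\ge\prod_i\Prob(|\zeta_i|\le u_i)$. So this event has probability at least $\frac12(3n^2)^{-D}\ge e^{-3LD}$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $g\in\mathcal H_b(\beta,K)$ with $K\ge1$. Let $0<R\le1$ and $s\ge6(\ell+1)$. Then, with $C$ depending only on $\beta$,
\[
\Prob\Big(\|W^s-g(R\,\cdot)\|_\infty\le CK\big((R/s)^\beta+1/n\big)\Big)\ge\exp(-CK^2LD).
\]
\end{lemma}

\begin{proof}
Put $q=\ell+1$ and $\tau=3/s$, so that $q\tau\le1/2$. Let $\bar g$ equal $g(R\,\cdot)$ on $\U_b$ and $0$ elsewhere. With $Y\sim\mathcal N(0,\mathrm{Id}/(9L))$, define
\[
h_j(t)=\E\,\bar g\big(t+j\tau(Y-t)\big),\qquad h=\sum_{j=1}^q(-1)^{j+1}\binom qjh_j .
\]
Up to sign, $\bar g(t)-h(t)$ is the expectation of a $q$th difference of $\bar g$ with step $\tau(Y-t)$. If $t$ and $Y$ lie in $\U_b$, all the points involved lie in $\U_b$, and this difference is at most $K(2R\tau)^\beta$. Also $\Prob(|Y|>1)\le2^{b/2}e^{-9L/4}\le1/n$. Hence $|h-\bar g|\le K(6R/s)^\beta+2^qK/n$ on $\U_b$.

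Let $\phi_\omega$ be the density of $\mathcal N(0,\omega^2\mathrm{Id})$, and take $\omega=1/(2a_s)$. The process $W^s$ is distributed as $(\pi/a_s^2)^{b/4}$ times the convolution of white noise with $\phi_\omega$. Its reproducing kernel Hilbert space $\mathbb H$ therefore contains $\psi*\phi_\omega$ for every $\psi\in L^2(\R^b)$, with squared norm at most $(a_s^2/\pi)^{b/2}\|\psi\|_2^2$. Now
\[
h_j=\bar g\big((1-j\tau)\,\cdot\big)*\phi_{\omega_j},\qquad\omega_j=\frac{j\tau}{3(1-j\tau)\sqrt L}\ge\omega .
\]
Gaussian convolution is a contraction of $L^2$, and $\mathrm{vol}(\U_b)\le(2\pi e/b)^{b/2}$. So
\[
\|h_j\|_{\mathbb H}^2\le\Big(\frac{s^2L}{4\pi}\Big)^{b/2}2^bK^2\Big(\frac{2\pi e}b\Big)^{b/2}=K^2\Big(\frac{2es^2L}b\Big)^{b/2}\le K^2D .
\]
We conclude with Lemma \ref{lem:sieve} and the inequality
\[
\Prob(\|W^s-h\|_\infty\le u)\ge e^{-\|h\|_{\mathbb H}^2/2}\,\Prob(\|W^s\|_\infty\le u),
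\]
see \cite[Lemma 5.2]{VZ08}.
\end{proof}

\subsubsection{Orthonormal frames}

\begin{lemma}\label{lem:frames}
Let $\dim V=m\ge b$ and $0<\delta\le1$. The set $\V_b(V)$ is covered by at most $(3/\delta)^{bm}$ operator norm balls of radius $\delta$ centred in it, and every such ball has uniform measure at least $(\delta/3)^{bm}$. Moreover, if $U\in\V_b(\R^d)$ and $X$ is uniform on the unit sphere or on $\U_d$, then $\Prob(|UX|>u)\le2^{b/2}e^{-du^2/4}$.
\end{lemma}

\begin{proof}
The set $\V_b(V)$ lies in the unit ball of a normed space of dimension $bm$, so the covering bound is the usual volume estimate. All the balls have the same measure by invariance, which gives the second claim. For the last claim it suffices to treat the sphere. Write a standard Gaussian vector as $Y=|Y|X$. Jensen's inequality gives $\E e^{d|UX|^2/4}\le\E e^{|UY|^2/4}=2^{b/2}$.
\end{proof}

\begin{lemma}\label{lem:greedy}
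Let $f^*\in\mathcal F_{d,k}(\beta,K)$, $x_1,\dots,x_n\in\U_d$ and $\delta\ge0$. There are a set $I$ with $|I|\le\min(d,k/\delta^2)$, a frame $U_0\in\V_k(V)$ with $V=\Span(e_1,\dots,e_k,\ x_i:i\in I)$, and a function $g_0\in\mathcal H_k(\beta,K)$ such that
\[
\max_{i\le n}|g_0(U_0x_i)-f^*(x_i)|\le K\delta^\gamma .
\]
\end{lemma}

\begin{proof}
Start with $I=\emptyset$. As long as some $v=x_i-P_Vx_i$ satisfies $|U^*v|>\delta$, add $i$ to $I$. Each step increases $\dim V$ by one. It also increases the squared Frobenius norm of $U^*P_V$ by $|U^*v|^2/|v|^2>\delta^2$, and this squared norm is at most $k$. So the procedure stops after at most $\min(d,k/\delta^2)$ steps. At that point, $|U^*x_i-U^*P_Vx_i|\le\delta$ for all $i$.

Choose $U_0\in\V_k(V)$ whose row space contains that of $U^*P_V$. Then $U^*P_V=MU_0$, where $M=U^*U_0^\top$ has norm at most one. Take $g_0=g\circ M$.
\end{proof}

\subsubsection{Lemmas for Section \ref{sec:sub}}

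\begin{lemma}\label{lem:haar}
In the setting of Section \ref{sec:sub}, $\Pi^k(\|f-f^*\|_\infty\le C\nu(1))\ge e^{-t_n}$. Moreover, let $b\le d$ and $n^c\le t\le n$ for some fixed $c>0$. Then there is a set of $\Pi^b$-mass at least $1-e^{-5t}$ that is covered by $e^{o(t)}$ uniform balls of radius $1/n$.
\end{lemma}

\begin{proof}
Take $s$ as in \eqref{eq:ball} with $R=1$. By Lemma \ref{lem:approx}, that bound holds for all scales in $[s,2s]$, up to a change of constants. By \eqref{eq:hyper},
\[
\Prob(a_s\le A\le2a_s)\ge\exp(-Ca_s^kL^{k+1})\ge\exp\big(-Cn\nu(1)^2L^{k/2}\big).
\]
Combining this with Lemma \ref{lem:frames} proves the first claim.

For the second, define $s$ by $a_s^b(\log a_s)^{b+1}=C_1t$. For large $C_1$, we have $\Prob(A>a_s)\le e^{-6t}$. Take the set of functions $x\mapsto w(Mx)$, where $w\in\mathcal W(b,s)$ and $M$ is a $b\times d$ matrix of norm at most one. It contains $f$ if $A\le a_s$ and $W^s\in\mathcal W(b,s)$. Since $\log a_s\asymp L$, we have $LD(b,s)\le CtL^{-b/2}$. By Lemma \ref{lem:sieve} and an $n^{-5}$-net for $M$, the logarithm of the covering number is at most $5LD(b,s)+CL=o(t)$.
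\end{proof}

\begin{lemma}\label{lem:ident}
In the setting of Section \ref{sec:sub} and under Assumption \ref{ass:min}, there is a constant $C$ such that $|P_{\mathcal S}v|\le C\varrho(f,f^*)$ whenever $f$ is constant along the unit vector $v$.
\end{lemma}

\begin{proof}
Let $(\phi,\phi^*)$ be $(\sqrt{p_f},\sqrt{p_{f^*}})$ or $(f^Q,f^*)$, so that $\|\phi-\phi^*\|_{L^2(\lambda)}\le C\varrho(f,f^*)$. The linear map sending $v$ to the distribution $\partial_v\phi^*$ on the open ball has kernel $\mathcal S^\perp$. So there are finitely many test functions $\chi_i$ such that, for all $v$,
\[
|P_{\mathcal S}v|\le C\max_i\Big|\int\phi^*\,\partial_v\chi_i\,d\lambda\Big| .
\]
If $f$ is constant along $v$, then $\int\phi\,\partial_v\chi_i\,d\lambda=0$. We may thus replace $\phi^*$ by $\phi^*-\phi$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BB} Y. Baraud and L. Birg\'e. Estimating composite functions by model selection. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014). arXiv:1102.2818.
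\bibitem{BBM} A. Barron, L. Birg\'e and P. Massart. Risk bounds for model selection via penalization. \emph{Probab. Theory Related Fields} 113 (1999).
\bibitem{Cas} I. Castillo. Lower bounds for posterior rates with Gaussian process priors. \emph{Electron. J. Stat.} 2 (2008).
\bibitem{CR} I. Castillo and T. Randrianarisoa. Deep horseshoe Gaussian processes. arXiv:2403.01737.
\bibitem{GGV} S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.} 28 (2000).
\bibitem{JT} S. Jiang and S. T. Tokdar. Variable selection consistency of Gaussian process regression. \emph{Ann. Statist.} 49 (2021).
\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov. $\eps$-entropy and $\eps$-capacity of sets in functional spaces. \emph{Amer. Math. Soc. Transl. (2)} 17 (1961).
\bibitem{LM} H. Latourelle-Vigeant and T. Misiakiewicz. Statistical-computational trade-offs in learning multi-index models via harmonic analysis. arXiv:2602.09959.
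\bibitem{LW} N. Littlestone and M. Warmuth. Relating data compression and learnability. Technical report, University of California, Santa Cruz (1986).
\bibitem{MS} R. Magen and O. Shamir. Initialization-dependent sample complexity of linear predictors and neural networks. arXiv:2305.16475.
\bibitem{Nov} A. B. J. Novikoff. On convergence proofs on perceptrons. \emph{Proc. Symposium on the Mathematical Theory of Automata} (1962).
\bibitem{OBL} E. Odin, F. Bachoc and A. Lagnoux. Contraction rates and projection subspace estimation with Gaussian process priors in high dimension. arXiv:2403.03540, version dated July 2025.
\bibitem{Ser} N. Serdyukova. Pointwise minimax lower bounds under a multi-index constraint: the price of an unknown orientation. arXiv:2610.19208.
\bibitem{Sid} Z. \v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62 (1967).
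\bibitem{Ste} M. F. Steffen. PAC-Bayes bounds for high-dimensional multi-index models with unknown active dimension. arXiv:2303.13474.
\bibitem{Tok} S. T. Tokdar. Dimension adaptability of Gaussian process models with variable selection and projection. arXiv:1112.0716.
\bibitem{TZG} S. T. Tokdar, Y. M. Zhu and J. K. Ghosh. Bayesian density regression with logistic Gaussian process and subspace projection. \emph{Bayesian Anal.} 5 (2010).
\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer (2009).
\bibitem{VZ08} A. W. van der Vaart and J. H. van Zanten. Reproducing kernel Hilbert spaces of Gaussian priors. \emph{IMS Collections} 3 (2008).
\bibitem{VZ09} A. W. van der Vaart and J. H. van Zanten. Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth. \emph{Ann. Statist.} 37 (2009).
\bibitem{Zha} T. Zhang. Covering number bounds of certain regularized linear function classes. \emph{J. Mach. Learn. Res.} 2 (2002).
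\end{thebibliography}

\end{document}
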